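# Graphs of book thickness k are 2k-colourable for all large k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since the work of Bernhart and Kainen in 1979, the maximum chromatic number of a graph of book thickness $k$ has been known to be $2k$, $2k+1$ or $2k+2$. We prove that it is $2k$ for all sufficiently large $k$. We also show that the analogous statement for queue layouts fails by a constant factor.

## 1. Introduction

A graph is a *$k$-page graph* (it has book thickness, or stack number, at most $k$) if its vertices can be placed on a circle and its edges, drawn as chords, can be partitioned into $k$ *pages*, none containing two crossing edges.

**Previous results.** Bernhart and Kainen [3] showed that $K_{2k}$ is a $k$-page graph and that $k$-page graphs have average degree less than $2k+2$. The maximum chromatic number of a $k$-page graph therefore lies in $\{2k,2k+1,2k+2\}$. It is $3$ for $k=1$, and it is $4$ for $k=2$ by the Four Colour Theorem. Dujmović and Wood [4] list its determination as an open problem; see also [5]. To my knowledge, none of the three values had been excluded for any $k\ge3$.

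General results on critical graphs do not answer the question. The Kostochka–Yancey bound [7] gives average degree only about $2k+1$ for $(2k+1)$-critical graphs. The bound of Kelly and Postle [6] requires a polylogarithmic gap between the clique number and the chromatic number.

**Theorem 1.** *There is a $k_0$ such that, for all $k\ge k_0$, every $k$-page graph is $2k$-colourable. Hence the maximum chromatic number of $k$-page graphs is exactly $2k$ for these $k$.*

The constant $k_0$ is effective but very large. The cases $3\le k<k_0$ remain open.

**Method.** Barát, Gyárfás and Tóth [2] study Ramsey problems for crossing and nested edges in ordered complete graphs. A case of their Theorem 2.18 says that every $k$-edge-colouring of the ordered $K_{2k+1}$ has a monochromatic crossing pair. For large $k$, Theorem 1 replaces $K_{2k+1}$ by any ordered graph of chromatic number at least $2k+1$.

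Our induction resembles the device behind their spanning tree theorem [2, Theorem 2.1]. They delete a vertex and alter the remaining instance where it interacts with the deleted edges, so that whatever induction returns can be extended. We delete near-cliques, and add zigzag triangulations in the parts of the pages that they vacate (Section 6). The added edges exclude the colourings that would not extend.

Finding the set to delete takes up Sections 3–5. There we use two ideas of Reed and of Molloy and Reed (see [8]): repeating colours in neighbourhoods, and separating sparse vertices from near-cliques.

Section 8 gives a short second result, on nested edges, using a blow-up argument from [2].

## 2. Setup

Put $q=2k$. A *colouring* is a proper vertex colouring with $q$ colours. In a partial colouring, a colour is *available* at $v$ if no neighbour of $v$ has it. For a function $g$ and a set $D$, write $g(D)=\sum_{v\in D}g(v)$. All asymptotic notation refers to $k\to\infty$ and is uniform in the graph.

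Let $k$ be large, and let $G=(V,E)$ be a counterexample to Theorem 1 with the fewest vertices, say $n$. Its minimum degree is at least $q$. Fix a $k$-page embedding, and extend page $i$ to a triangulation $\mathcal T_i$ of the convex $n$-gon on $V$. Define the *excess*
$$x(v)=2-q+\sum_{i=1}^k\#\{\text{diagonals of }\mathcal T_i\text{ at }v\}.$$
Each triangulation has $n-3$ diagonals, so
$$q\le d(v)\le q+x(v),\qquad x(V)=2n-3q<2n. \tag{1}$$

**Lemma 2.** *Any $q+1$ vertices span at least $k-1$ non-edges.*

*Proof.* Counting sides and diagonals of their polygon, they span at most $(q+1)+k(q-2)=\binom{q+1}2-(k-1)$ edges. ∎

A *gap* of $Q\subseteq V$ is a side of the convex polygon on $Q$ that is not a side of the $n$-gon.

**Lemma 3.** *If $|Q|\in\{q-1,q\}$ and $Q$ spans at most $q$ non-edges, then $Q$ has at most $28+x(Q)/k$ gaps.*

*Proof.* Let $m=|Q|$ and let $g$ be the number of gaps. Let $a_i$ count the edges of page $i$ that are diagonals of the polygon on $Q$. Then $\sum a_i\ge m(m-3)/2-q$, so the numbers $\ell_i=m-3-a_i$ satisfy $\sum\ell_i\le2q$.

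These $a_i$ diagonals divide the polygon into faces, whose sizes $j$ satisfy $\sum(j-3)=\ell_i$. Thus at most $4\ell_i$ sides lie on non-triangular faces. A triangular face containing two sides of the polygon is cut off by an edge joining vertices at distance two along the polygon. Over all pages there are at most $m$ such faces.

Consequently, for at least $gk-10q$ pairs consisting of a gap $vv'$ and a page $i$, the face at $vv'$ is a triangle $vv'y$ whose other two sides are diagonals in page $i$. For such a pair, $\mathcal T_i$ contains either $vv'$ or a diagonal from $y$ to a vertex strictly inside the arc of the gap. This diagonal of $\mathcal T_i$ has an end in $Q$ and is not counted by $a_i$. For fixed $i$, different gaps give different diagonals. Hence
$$(q-2)m+x(Q)\ge 2\sum a_i+gk-10q\ge m(m-3)+gk-12q,$$
which gives $gk\le x(Q)+14q$. ∎

**Parameters.** We have $\sum_{j\ge0}|\{v:x(v)>j\}|<2n$. Comparison with the harmonic series gives an integer $t\in[q^{1/2000},q^{1/1000}]$ such that
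$$|\{v:x(v)>t\}|=O\!\left(\frac n{t\log q}\right).$$
Call $v$ *low* if $x(v)\le t$, and *high* otherwise. Set
$$T=t^{10}\le q^{0.01},\qquad L=t\sqrt{\log q},\qquad V_0=\{v:x(v)\le tq\}.$$
Vertices of $V_0$ have degree at most $2tq$, and $|V\setminus V_0|\le 2n/(tq)$.

Call a set *rare* if it has $o(n/L)$ vertices. The set of high vertices is rare. By (1), any set $B$ has degree sum at most $q|B|+2n$. Therefore:
$$\text{if $B$ is rare, so is the set of vertices with at least $q/10$ neighbours in $B$.} \tag{2}$$

## 3. A selection lemma

The following setting will be used twice. We are given a set $U\subseteq V_0$, a set $S\subseteq U$ of low vertices called *seeds*, and a function $s$ with $s(v)\ge L+x(v)/t$. A non-empty set $R\subseteq U\setminus S$ is *removable* if each $v\in R$ has at most $x(v)+s(v)$ neighbours in $U\setminus R$.

We are also given a set $Z\subseteq U$ of *candidates*, such that each seed has at least $q/2$ neighbours in $Z$. Each candidate $z$ independently makes a random choice, which determines a set $\Gamma(z)$ with
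$$z\in\Gamma(z)\subseteq N[z]\cap U,\qquad |\Gamma(z)|\le3t.$$
The choices of two candidates determine whether they *conflict*. This relation is symmetric. Candidates with intersecting sets $\Gamma$ always conflict, and conflicting candidates are at distance at most $3$ in $G[U]$. We assume:

- **(H1)** For each $u\in U$, we have $\sum_{z}\Pr[u\in\Gamma(z)]=O(q/t^8)$.
- **(H2)** For each candidate and each of its possible choices, the expected number of candidates conflicting with it is $O(q/t^7)$.

**Lemma 4.** *Suppose there is no removable set. Then one can fix the choices, a set $Z^*$ of pairwise non-conflicting candidates (the terminals), and an ordering of $U\setminus S$, so that the following hold with $X=\bigcup_{z\in Z^*}\Gamma(z)$.*

1. *Each seed has at least $t+1$ terminal neighbours, and each vertex of $U$ has at most $t^7$.*
2. *Each vertex of $U$ has at most $q/100$ neighbours in $X$.*
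3. *Each $v\in U\setminus S$ has at least $x(v)+s(v)/2$ neighbours in $U\setminus X$ that are seeds or come later than $v$.*

*Proof.* Start with $R=U\setminus S$. While $R$ is non-empty, it contains a vertex $v$ with more than $x(v)+s(v)$ neighbours in $U\setminus R$. Put $v$ in the last free position of the ordering and delete it from $R$. Thus each $v\in U\setminus S$ has a set $D(v)$ of $\lceil x(v)+s(v)\rceil\le 2t\,s(v)$ neighbours that are seeds or come later.

We use two Chernoff bounds. A sum of independent variables in $[0,\beta]$ with mean $\mu$ is at least $a\ge\mu$ with probability at most $(e\mu/a)^{a/\beta}$. If $\beta=1$, it is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

Make the random choices, and independently *activate* each candidate with probability $t^5/q$. Let $X'$ be the union of the sets $\Gamma(z)$ of active candidates. For each $v\in U$, each of the following events has probability $q^{-\omega(1)}$.

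- The vertex $v$ is a seed with fewer than $t^5/4$ active neighbours. The mean is at least $t^5/2$.
- The vertex $v$ has more than $t^7$ active neighbours. The mean is at most $2t^6$.
- The vertex $v$ is a candidate conflicting with at least $t$ active candidates. Given its choice, these conflicts are independent, and their mean number is $O(t^{-2})$.
- We have $|N(v)\cap X'|>q/100$, or $v\notin S$ and $|D(v)\cap X'|>s(v)/2$.

For the last item, note that for $D\subseteq U$ the size of $D\cap X'$ is at most $\sum_{z\text{ active}}|D\cap\Gamma(z)|$. The contributions of the candidates are independent and lie in $[0,3t]$, and the mean is $O(|D|/t^3)$ by (H1). Both probabilities are therefore at most $(O(t^{-2}))^{\sqrt{\log q}/6}=q^{-\omega(1)}$.

Each event depends only on candidates within distance $3$ of $v$ in $G[U]$, a graph of maximum degree at most $2tq$. So it is mutually independent of all but $q^{O(1)}$ others. By the Lovász Local Lemma, we can fix an outcome in which none occurs.

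The conflict graph on the active candidates now has maximum degree less than $t$. Mark each active candidate independently with probability $1/t$. Declare it a terminal if it is marked and none of its neighbours in the conflict graph is marked. This has probability at least $1/(3t)$.

Each seed has at least $t^3/4$ active neighbours at pairwise distance at least $3$ in the conflict graph. These become terminals independently. So the seed has at most $t$ terminal neighbours with probability $e^{-\Omega(t^2)}$. This event depends only on marks within distance $4$ in $G[U]$, and a second application of the Local Lemma avoids all such events. Since $X\subseteq X'$, all three conclusions hold. ∎

**The colouring order.** When applying Lemma 4, we first colour $V\setminus U$. We then colour $U\setminus(S\cup X)$ in the given order, then $S\setminus X$, and finally $Z^*$. The vertices of $X\setminus Z^*$ are coloured at specified moments before $S\setminus X$.

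By (1) and Lemma 4(3), each $v\in U\setminus(S\cup X)$ has at least $s(v)/2$ available colours at its turn. Each vertex of $S\setminus X$ is low and has $t+1$ uncoloured terminal neighbours, so it too has an available colour. Thus only the vertices of $X$ need further attention.

## 4. Almost all vertices lie in large cliques

Call a clique $C\subseteq V_0$ *good* if $|C|\ge q-6T$, $x(C)\le Tq$, and $C$ has at most $q/10$ high vertices. Fix a maximal family of pairwise disjoint good cliques. For each member $C$, define two sets.

- Its *core* is $P=\{v\in C:x(v)\le q^{0.6}\}$.
- Its *block* $Q$ is obtained from $C$ by repeatedly adding a vertex of $V_0$ with at most $q^{0.8}$ non-neighbours in the current set, for as long as possible.

A block never reaches $q+1$ vertices. Such a set would span at most $(6T+1)q^{0.8}<k-1$ non-edges, contrary to Lemma 2. We obtain the following properties.

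- **(Q1)** $q-6T\le|Q|\le q$, the set $Q$ spans $o(q)$ non-edges, $|Q\setminus P|=O(q^{0.41})$, and $x(Q)=O(tTq)$.
- **(Q2)** Each vertex of $V_0\setminus Q$ has at least $q^{0.8}/2$ non-neighbours in $P$.
- **(Q3)** Each vertex of $P$ has at most $2q^{0.6}$ neighbours outside $P$, and lies in no other block.

The last assertion holds because cores are disjoint and each vertex of a block has at least $q/2$ neighbours in that block's core.

**Lemma 5.** *The set of vertices lying in no core is rare.*

*Proof.* Let $\emptyset\ne U\subseteq V_0$. Call a low vertex $z\in U$ *rich* if $N(z)\cap U$ contains $T$ disjoint non-adjacent pairs, all of whose members have at most $q/10$ neighbours outside $U$. Take the rich vertices as candidates. Take as seeds the low vertices of $U$ with at least $q/2$ rich neighbours, and put $s(v)=L+x(v)/t$.

*There is a removable set.* Suppose not. Let each rich $z$ choose $t+1$ of its $T$ pairs uniformly at random, and let $\Gamma(z)$ consist of $z$ and the chosen pairs. Two candidates conflict exactly when their sets intersect. The sum in (H1) is at most $1+2tq(t+1)/T=O(q/t^8)$, and (H2) follows.

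Apply Lemma 4 and colour $G-U$ by minimality. Next, for each chosen pair of each terminal, give both members the same colour. This is possible because each member has at most $q/10+q/100$ coloured neighbours. Continue in the colouring order. A terminal $z$ sees at most $d(z)-(t+1)\le q-1$ colours, so it can be coloured. This colours $G$, a contradiction.

*Layers.* Start with $U=V_0$ and repeatedly delete a removable set, redefining the seeds each time, until $U$ is empty. This partitions $V$ into layers, with $V\setminus V_0$ first. Let $b(v)$ and $f(v)$ count the neighbours of $v$ in earlier and later layers respectively. In every layer $f(v)\le2x(v)+L$, so
$$b(V)=f(V)=O(Ln).$$
The set $J=\{v:b(v)>q/10\}$ thus has degree sum $O(Ln)$.

Let $B$ consist of the vertices $v$ satisfying at least one of the following:

- (a) $v$ is high, or has at least $q/10$ high neighbours;
- (b) $b(v)>T$, or $v$ has more than $T$ neighbours in $J$;
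- (c) $x(N(v)\cap V_0)>Tq$;
- (d) $v$ lies in no core but has at least $q/10$ neighbours in cores.

The vertices in (a) form a rare set by (2). There are $O(Ln/T)$ vertices in (b), at most $4tn/T$ in (c), and $O(nq^{-0.4})$ in (d) by (Q3). So $B$ is rare.

*At every stage, each $v\in U$ outside $B$ and outside the cores is rich.* Such a vertex has at least $q-2T$ neighbours in $U\setminus J$, each with at most $q/10$ neighbours outside $U$. If $v$ is not rich, deleting from them a maximal family of disjoint non-adjacent pairs leaves a clique of size at least $q-4T$. Delete also its vertices of excess greater than $q/2$. There are at most $2T$ of these, since (c) fails. The result is a good clique $K\subseteq N(v)$.

By maximality, $K$ meets a member $C$ of our family, say in $u$. Then $|K\cup C|\le d(u)+1\le3q/2+1$, so $|K\cap C|\ge q/2-12T-1$. Hence $v$ satisfies (d), a contradiction.

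Finally, suppose that $v$ lies outside $B$ and the cores, and has fewer than $q/10$ neighbours in $B$. Whenever $v\in U$, it has at least $q-T-q/5$ rich neighbours. It is therefore always a seed and is never deleted, which is impossible. The lemma now follows from (2). ∎

## 5. Choosing the set to delete

Call $u\in V_0$ *busy* if it has at least $q^{0.9}$ neighbours $z$ such that $z$ is a low core vertex whose block does not contain $u$. A low core vertex has at most $7T$ neighbours outside its block, so there are at most $7Tn/q^{0.9}$ busy vertices. By (Q3), no core vertex is busy. From now on, put
$$s(v)=L+x(v)/t+q^{0.7}\,\mathbf 1[v\text{ is busy}].$$
Lemma 5 gives
$$\sum_{v\text{ in no core}}s(v)=o(n). \tag{3}$$

Given $U\subseteq V_0$, call a block *live* if its core is contained in $U$. Let $S=Z$ be the set of low vertices in the cores of live blocks. Each vertex of such a core has at least $0.8q$ neighbours in $S$. Let $r(v)$ be the number of neighbours of $v$ outside $U$. For a live block $Q$, write
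$$Q'=Q\cap U,\qquad c=c(Q)=q-|Q'|\ge0.$$

**Lemma 6.** *There is a non-empty $U\subseteq V_0$ such that:*

1. *$r(v)<2q/3$ for all $v\in U$;*
2. *$r(Q')<(c/2+1.55)q$ for every live block $Q$;*
3. *there is no removable set.*

*Proof.* Start with $U=V_0$. While a condition fails, delete from $U$ an offending vertex, an offending set $Q'$, or a removable set, respectively.

A core vertex of a live block cannot violate condition 1 and belongs to no other block, by (Q3). It cannot lie in a removable set, since it has at least $0.8q>x(v)+s(v)$ seed neighbours. So a core leaves $U$ only all at once, when its own block violates condition 2.

Suppose that $U$ becomes empty. The deleted sets form new layers, preceded by $V\setminus V_0$. Define $b$ and $f$ for these layers as before, and give $v$ the charge $x(v)+b(v)-f(v)$. The total charge is $x(V)<2n$.

Vertices outside $V_0$ have charge at least $-q$ each, and at least $-2n/t$ in total. A vertex deleted under condition 1 has charge at least $2b(v)-q>0$. A vertex of a removable set has charge at least $-s(v)$, so by (3) these vertices contribute at least $-o(n)$.

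Consider a set $Q'$ deleted under condition 2, and let $m=|Q'|=q-c$. By (1) and (Q1),
$$b(Q')+f(Q')\le qm+x(Q')-m(m-1)+o(q)\le(c+1)q+x(Q')+o(q).$$
Its charge is therefore at least
$$2b(Q')-(c+1)q-o(q)\ge(2.1-o(1))q.$$
Every block yields such a layer, and by Lemma 5 there are at least $(1-o(1))n/q$ blocks. The total charge is at least $(2.1-o(1))n$, a contradiction. ∎

Fix this set $U$, and put $W=V\setminus U$.

## 6. Altering the smaller graph

Given a colouring of $G[W]$, call a colour *popular* for a live block if at least $0.99q$ vertices of its core have a neighbour of that colour in $W$.

**Lemma 7.** *There is a colouring $\varphi$ of $G[W]$ in which each live block $Q$ has at most $c(Q)$ popular colours.*

*Proof.* Blocks with $c\ge2$ satisfy this in every colouring. Otherwise $r(Q')\ge0.99(c+1)q$, contrary to Lemma 6(2).

Starting from $G$, we process the live blocks with $c\in\{0,1\}$ one at a time. Each step deletes the core and adds edges inside $W$. The current graph remains a simple $k$-page graph, with each edge in exactly one page. By (Q3), all of $Q'$ is still present when $Q$ is processed.

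**The alteration.** Let $P$ be the core of $Q$. Let $A$ consist of the vertices of $P$ whose two neighbours along the original $n$-gon both lie in $Q'$. By Lemma 3 and (Q1),
$$|Q'\setminus A|=O(q^{0.41}). \tag{4}$$

In page $i$, the current edges with no end in $P$ divide the disc into closed convex regions. Call such a region a *cell* if it contains a vertex of $A$. Each vertex of $A$ lies in exactly one cell of page $i$. That cell contains all its page-$i$ edges and both its neighbours along the $n$-gon.

For a cell $F$ of page $i$, let $N_F$ be the set of vertices of $W$ joined to $A\cap F$ by an edge of page $i$. Then $N_F\subseteq F$. If its vertices are $u_1,\dots,u_j$ in circular order, list them as
$$u_1,\ u_j,\ u_2,\ u_{j-1},\ \dots$$
The chords joining entries at distance one or two in this list form a non-crossing zigzag inside $F$.

Delete $P$. For every page and each of its cells, add these chords to that page, omitting any that is already an edge. No crossing within a page is created.

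After all these blocks are processed, restrict the graph to $W$. We obtain a $k$-page supergraph of $G[W]$ with fewer than $n$ vertices. By minimality it has a colouring $\varphi$. In each of our lists, any three consecutive entries have distinct colours, as do any two.

**A counting inequality.** Suppose that a processed block $Q$ has $c+1$ popular colours. Let $Y\subseteq W$ be the union of these $c+1$ colour classes. Write $e(\cdot,\cdot)$ for the number of edges of $G$ between two sets. By (4),
$$e(A,Y)\ge0.99(c+1)q-o(q). \tag{5}$$
Consider the cells at the moment $Q$ was processed, and put $y_F=|N_F\cap Y|$. We claim that
$$e(A,Y)\le(c+2)k+\sum_F(y_F-2)+o(q), \tag{6}$$
where the sum is over the cells of all pages.

Let $m=|Q'|$. Count the edges of $G$ that have one end in $A$, have the other end in $Q'\cup Y$, and are not sides of the $n$-gon. No edge from $A$ to $Y$ is such a side. By (Q1) and (4), the count is at least
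$$\frac{m(m-3)}2+e(A,Y)-o(q). \tag{7}$$

A counted edge of page $i$ lies in the cell $F$ containing its end in $A$. It is a diagonal of the polygon on $(Q'\cap F)\cup(N_F\cap Y)$, because both $n$-gon neighbours of that end belong to this polygon. So $F$ contains at most $|Q'\cap F|+y_F-3$ counted edges.

Suppose page $i$ has $h$ cells, and has $p_i$ edges with both ends in $Q'\setminus P$. The regions of this page form a tree under adjacency across chords. Root the tree at a cell, and order the cells by distance from the root. Each cell after the first is separated from all earlier cells by the chord leading to its parent region, and these chords are distinct. The cell thus shares at most one vertex of $Q'$ with earlier cells, or at most two if that chord is one of the $p_i$ edges. Hence
$$\sum_{F\text{ in page }i}|Q'\cap F|\le m+h-1+p_i.$$
Page $i$ therefore has at most $m-1+p_i+\sum_{F\text{ in page }i}(y_F-2)$ counted edges.

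Now $\sum p_i\le|Q\setminus P|^2=o(q)$, and
$$k(m-1)-\frac{m(m-3)}2=\frac{(c+3)m}2-k\le(c+2)k.$$
Summing over the pages and comparing with (7) proves (6).

**The contradiction.** Each edge from $A$ to $W$ belongs to one page and one cell. Thus
$$e(A,W\setminus Y)\ge\sum_F|N_F\setminus Y|.$$

If $c=0$, then $Y$ is one colour class. Successive members of $Y$ in a list have at least two entries between them, so $|N_F\setminus Y|\ge2(y_F-1)$. There are at least $k$ cells, so (5) and (6) give $\sum_F(y_F-1)\ge0.49q-o(q)$. Hence
$$r(Q')\ge e(A,Y)+e(A,W\setminus Y)\ge1.97q-o(q).$$

If $c=1$, no three consecutive entries of a list lie in $Y$, so $|N_F\setminus Y|\ge(y_F-2)/2$. Now (5) and (6) give $\sum_F(y_F-2)\ge0.48q-o(q)$. Hence
$$r(Q')\ge2.22q-o(q).$$

Lemma 6(2) gives $r(Q')<1.55q$ in the first case and $r(Q')<2.05q$ in the second. Both cases are impossible. ∎

## 7. Extending the colouring

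We extend the colouring $\varphi$ of Lemma 7 to $U$, using Lemma 4 with the $S$, $Z$ and $s$ of Section 5.

**Helpers and mates.** Let $z$ be a candidate, with block $Q$ and core $P$. Call a neighbour $y$ of $z$ *relevant* if $y\in U\setminus Q$, or if $y\in W$ and $\varphi(y)$ is not popular for $Q$. Fix $t+1$ relevant neighbours, or all of them if there are fewer. These are the *helpers* of $z$.

A vertex $w\in P$ is *eligible* for a helper $y$ if either

- $y\in U$ and $w$ is not adjacent to $y$; or
- $y\in W$ and $w$ has no neighbour of colour $\varphi(y)$ in $W$.

Each helper has at least $q^{0.8}/2$ eligible vertices, by (Q2) in the first case and by non-popularity in the second. The vertex $z$ is never eligible.

For each helper in turn, $z$ chooses a *mate* uniformly among the eligible vertices it has not yet chosen. Let $\Gamma(z)$ consist of $z$, its mates, and its non-busy helpers in $U$. Two candidates conflict if their sets $\Gamma$ intersect, or if they lie in different cores and a mate of one is adjacent to a mate of the other.

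A given vertex is a non-busy helper in $U$ for fewer than $q^{0.9}$ candidates. The expected number of candidates choosing it as a mate is $O(q\cdot t/q^{0.8})=O(tq^{0.2})$. This gives (H1). By (Q3), the mates of a candidate have $O(tq^{0.6})$ neighbours outside its core. So its expected number of conflicts is $O(q/t^7)+O(t^2q^{0.8})$, which gives (H2).

Apply Lemma 4. From now on, helpers and mates are those of the terminals. Busy vertices lie in neither $S$ nor $X$.

**Colouring the mates.** Once a helper has a colour $\gamma$, we colour each of its mates by the following rule.

> Let the mate $w$ lie in the core $P$. If $\gamma$ does not yet appear on $P$, give it to $w$. Otherwise give $w$ any available colour.

All mates will be coloured before $S\setminus X$. A mate $w$ has at least $0.79q>x(w)$ neighbours in that set, so the second option is always possible. We check the first option in each step below.

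*Step 1.* Apply the rule to the mates of helpers in $W$. By eligibility, $w$ has no neighbour of colour $\gamma$ in $W$. Its coloured neighbours in $U$ are mates, and they lie in its own core because terminals do not conflict. So the rule keeps the colouring proper.

*Step 2.* Colour the non-busy helpers in $U$ one at a time. Then colour $U\setminus(S\cup X)$ in the order from Lemma 4; this includes the busy helpers.

Whenever we colour a helper $y$, we choose an available colour that is absent from $N(w)\setminus P$ for every mate $w$ of $y$, where $P$ is the core of $w$. We then immediately apply the rule to these mates.

The vertex $y$ has at most $t^7$ mates, by Lemma 4(1). So by (Q3), the extra restriction excludes at most $2t^7q^{0.6}<q^{0.7}/2$ colours. A non-busy helper has at least $q-2q/3-q/100$ available colours. A busy helper has at least $s(y)/2\ge q^{0.7}/2$. A suitable colour therefore exists.

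The rule again keeps the colouring proper, because $y$ is not adjacent to its mates and mates in different cores are not adjacent.

*Step 3.* Colour $S\setminus X$, as in Section 3.

**Colouring the terminals.** Only the terminals remain. Let $z$ be one, with block $Q$ and core $P$. Its helpers lie outside $P$, and by the rule each of their colours also appears on $P\setminus\{z\}\subseteq N(z)$.

If $z$ has $t+1$ helpers, it sees at most $d(z)-(t+1)\le q-1$ colours. Otherwise all its relevant neighbours are helpers. Then every colour on $N(z)$ appears on $Q'\setminus\{z\}$ or is popular for $Q$. By Lemma 7, there are at most $(q-c-1)+c=q-1$ such colours.

So the terminals can be coloured one by one. This gives a colouring of $G$, a contradiction, and proves Theorem 1. ∎

## 8. Nested edges behave differently

Edges $ad$ and $bc$ of an ordered graph are *nested* if $a<b<c<d$. A *$k$-queue graph* has a vertex ordering in which its edges split into $k$ classes without nested pairs. By Mirsky's theorem, this is equivalent to having an ordering with no $k+1$ pairwise nested edges.

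The maximum chromatic number of $k$-queue graphs lies between $2k+1$ and $4k$ [4]. The best lower bound I know is $2k+2$ for $k\ge3$, due to Balko and Poljak [1]. The blow-up argument used for crossing matchings in [2, Theorem 2.18] improves the leading constant.

**Theorem 8.** *For every $k$, some $k$-queue graph has chromatic number at least $15\lfloor k/7\rfloor$.*

*Proof.* Balko and Poljak [1] give an ordered graph $H$ on $15$ vertices with no four pairwise nested edges and no independent set of size three. Split its edges into three classes without nested pairs.

Let $j=\lfloor k/7\rfloor$, which we may assume is positive. Replace each vertex of $H$ by an interval of $2j$ vertices forming a clique, and each edge by a complete bipartite graph. The new graph has $30j$ vertices and independence number at most two. So its chromatic number is at least $15j$.

Consider a family of pairwise nested edges in it. Those lying within an interval all lie within the same interval, so there are at most $j$ of them. Among the edges that come from one class of $H$, let the outermost come from $ad$ and the innermost from $bc$, where $a\le b<c\le d$. These two edges of $H$ are not nested, so $a=b$ or $c=d$. All the family's edges from this class then meet a single interval, and there are at most $2j$ of them. The family has at most $j+3\cdot2j\le k$ edges. ∎
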